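\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RCAo}{\mathsf{RCA}_0}
\newcommand{\RCAos}{\mathsf{RCA}_0^{*}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\ucl}{\mathrm{ucl}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\limp}{\Rightarrow}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\begin{document}

\title{Reverse mathematics, infinite Young diagrams,\\
  and the antichain condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Let $K[S]$ be the group algebra of the finitary infinite symmetric
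  group over a countable field of characteristic $0$.  Hatzikiriakou
  and Simpson proved that the ascending chain condition for two-sided
  ideals of $K[S]$ is equivalent to the well orderedness of
  $\omega^\omega$, and they asked for the strength of the antichain
  condition.  We show that the antichain condition, and the statement
  that the ideals are well partially ordered by reverse inclusion, are
  equivalent over $\RCAo$ to the well orderedness of
  $\omega^{\omega^{\omega+2}}$.  We calibrate both conditions for all
  wreath products $G\wr S$ with $G$ finite.  Answering a second
  question of the same authors, we also show that the ascending chain
  condition for one specific commutative ring is equivalent to the
  well orderedness of $\omega^\omega$.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

In \emph{reverse mathematics} \cite{sosoa} one measures a theorem by
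finding an axiom equivalent to it over a weak base theory, usually
$\RCAo$.  For finiteness theorems of algebra this axiom often has the
form $\WO(\alpha)$, meaning that there is no infinite descending
sequence of Cantor normal forms below $\alpha$.  The first examples
are due to Simpson \cite{hbt}: the Hilbert Basis Theorem is equivalent
to $\WO(\omega^\omega)$, and the Robson Basis Theorem is equivalent to
$\WO(\omega^{\omega^\omega})$.

Let $S$ be the group of permutations of $\NN$ which move only finitely
many points, and let $K$ be a countable field of characteristic $0$.
Throughout, \emph{ideal} means two-sided ideal.  Formanek and Lawrence
\cite{FL} proved that $K[S]$ has no infinite ascending sequence of
ideals.  The main theorem of Hatzikiriakou and Simpson \cite[Theorem
4.4]{HS} is that this is equivalent to $\WO(\omega^\omega)$.  Using
better partial orderings, they also proved that $K[S]$ satisfies the
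\emph{antichain condition}: it has no infinite sequence of pairwise
incomparable ideals.  They asked for the strength of this theorem
\cite[Remark 6.2]{HS}, and to our knowledge the question has remained
open.

The closest known results all involve $\WO(\omega^{\omega^\omega})$.
As pointed out in \cite{HS}, this is the strength of Maclagan's
antichain theorem for monomial ideals \cite{maclagan,AP}.  Pelupessy
\cite{pelupessy} confirmed the conjecture of \cite{HS} that it is also
the strength of the well partial orderedness, for all $n$, of the
finite downwardly closed subsets of $\NN^n$.  The answer for $K[S]$
turns out to be strictly stronger.  Our main result is that
\begin{center}
  \emph{the antichain condition for $K[S]$ is equivalent over $\RCAo$
    to $\WO(\omega^{\omega^{\omega+2}})$.}
\end{center}
The same holds for the statement that every infinite sequence of
ideals has $i<j$ with $I_i\supseteq I_j$.  That statement contains
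both the ascending chain condition and the antichain condition.

We prove this, and the equivalence of \cite{HS}, for a whole family of
group algebras.  Let $G$ be a finite group with $r$ conjugacy classes,
let $K$ be a splitting field for $G$, and let $G\wr S$ be the
restricted wreath product.  The table lists the ordinal $\alpha$ for
which each condition is equivalent to $\WO(\alpha)$.  Its upper left
entry is the theorem of \cite{HS}.
\begin{center}
  \renewcommand{\arraystretch}{1.5}
  \begin{tabular}{l|cc}
    & ascending chain condition & antichain condition\\ \hline
    $K[S]$ & $\omega^\omega$ & $\omega^{\omega^{\omega+2}}$\\
    $K[G\wr S]$ & $\omega^{\omega\cdot r}$ &
    $\omega^{\omega^{\omega\cdot r+2r}}$\\
    all $K[G\wr S]$ & $\omega^{\omega^2}$ & $\omega^{\omega^{\omega^2}}$
  \end{tabular}
\end{center}

The motivation in \cite[\S1]{HS} was to find a single ring, rather
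than a sequence of rings, whose basis theorem is not finitistically
reducible.  The authors asked for a commutative example and offered
$\QQ[S]$ as a substitute.  We show that Nagata's Noetherian domain of
infinite Krull dimension \cite{nagata} is a commutative example.

Our arguments build on earlier work.  The upper bounds are
reifications in the sense of \cite{hbt}, patterned on the product
theorem of de Jongh and Parikh \cite{DJP} and on the bound for finite
powersets of Abriola et al.\ \cite{abriola}.  Infinite Young diagrams
are a classical tool for describing the prime ideals of $K[S]$; see
\cite{FL,coulembier}.  Altman and Weiermann \cite{AW}, continuing
Aschenbrenner and Pong \cite{AP}, showed that the proper downwardly
closed subsets of $\NN^2$ have maximal order type $\omega^{\omega+2}$.
This explains our exponent, and our coding of single ordinals by
shapes is a variant of theirs.  Tagging the terms of a Cantor normal
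form by an increasing coordinate is a device used in
\cite{pelupessy,AW}.  The new point in our lower bound is that the
maximal order type leaves no room for such a coordinate, and yet a tag
can be stored in a finite row of the shape itself.

We write $\NN=\{1,2,\ldots\}$ and $\NN_0=\NN\cup\{0\}$.  A sequence
$\langle x_i\rangle$ in a quasi-ordering is \emph{bad} if $x_i\nleq
x_j$ whenever $i<j$.  The natural sum of ordinals is denoted $\oplus$.
It is strictly increasing in each argument, and the ordinals below any
$\omega^\alpha$ are closed under it.  We shall use that $\RCAo$ proves
\begin{equation}
  \label{eq:square}
  \WO(\omega^\eta)\limp\WO(\omega^{\eta\cdot2}).
\end{equation}
Indeed, the ordinals below $\omega^{\eta\cdot2}$ are lexicographically
ordered pairs of ordinals below $\omega^\eta$.  In a descending
sequence of pairs, either the first entry drops infinitely often or
the second entries eventually descend.  Finally, for $r\in\NN$ we put
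\[
  \theta_r=\omega\cdot r+2r.
\]

In \S\ref{sec:cells} we introduce shapes and prove the upper bounds.
In \S\ref{sec:wpo} we prove the lower bound and deduce a combinatorial
form of the main theorem.  This is transferred to group algebras in
\S\ref{sec:KS}.  Nagata's ring is treated in \S\ref{sec:nagata}, and
the base theory $\RCAos$ in \S\ref{sec:rcaos}.  We end with a question
in \S\ref{sec:future}.

\section{Shapes and cell systems}
\label{sec:cells}

All definitions and proofs in this section and the next take place in
$\RCAo$, with $r\in\NN$ as a free variable.

\begin{dfn}
  \label{dfn:shape}
  A \emph{box} is a triple $(s,a,b)\in\{1,\ldots,r\}\times\NN^2$, said
  to be in component $s$, row $a$ and column $b$.  We put
  $(s,a,b)\le(s',a',b')$ if $s=s'$, $a\le a'$ and $b\le b'$.
  \begin{enumerate}
  \item An \emph{$r$-diagram} is a finite, possibly empty, downwardly
    closed set of boxes.  We let $\calD^r$ be the set of $r$-diagrams,
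    ordered by inclusion.  For finite $\calS\subseteq\calD^r$, we let
    $\ucl(\calS)$ be the set of $r$-diagrams which include a member of
    $\calS$.
  \item For a finite set $B$ of boxes, $P(B)$ is the set of boxes $x$
    such that $x\ge y$ for no $y\in B$.  Such a set is an
    \emph{$r$-shape}.  It is coded by the set of minimal elements of
    $B$.
  \item For finite sets $X,Y$ of $r$-shapes, $X\preceq Y$ means that
    each member of $X$ is included in a member of $Y$.  We let $\dn X$
    be the set of $r$-diagrams which are included in a member of $X$.
  \end{enumerate}
\end{dfn}

We have $P(B)\subseteq P(B')$ if and only if $B'$ is disjoint from
$P(B)$, so $\subseteq$ and $\preceq$ are primitive recursive on codes.
An $r$-shape is the same thing as an $r$-tuple of $1$-shapes.  We
regard $1$-shapes as subsets of $\NN^2$, and we call those other than
$\NN^2$ \emph{proper}.  A proper $1$-shape $P$ may be specified by its
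row lengths, which form a nonincreasing sequence in
$\NN_0\cup\{\infty\}$ with an eventually constant finite value.  Let
$k(P)$ be the number of infinite rows of $P$ and $l(P)$ the number of
infinite columns.  Both numbers are finite and can be read off from
the code.  The $1$-diagrams are the proper $1$-shapes with $k=l=0$.

\begin{lem}
  \label{lem:shapes}
  Let $X,Y$ range over finite sets of $r$-shapes and $\calS$ over
  finite sets of $r$-diagrams.
  \begin{enumerate}
  \item $\dn X\subseteq\dn Y$ if and only if $X\preceq Y$.
  \item From $\calS$ we can compute $X$ such that $\dn
    X=\calD^r\setminus\ucl(\calS)$.
  \item From $X$ we can compute $\calS$ such that $\dn
    X=\calD^r\setminus\ucl(\calS)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Clearly $X\preceq Y$ implies $\dn X\subseteq\dn Y$.  If $P\in X$ is
  included in no member of $Y$, choose a box of $P\setminus Q$ for
  each $Q\in Y$.  The downward closure of these boxes belongs to $\dn
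  X\setminus\dn Y$.  This proves 1.

  For 2, let $\calS=\{D_1,\ldots,D_m\}$.  A diagram is outside
  $\ucl(\calS)$ exactly when it omits a box of each $D_i$.  So let $X$
  consist of the shapes $P(\{x_1,\ldots,x_m\})$ with $x_i\in D_i$ for
  each $i$.

  For 3, let $X=\{P(B_1),\ldots,P(B_m)\}$.  A diagram is outside $\dn
  X$ exactly when it meets each $B_i$.  So let $\calS$ consist of the
  downward closures of the sets $\{x_1,\ldots,x_m\}$ with $x_i\in B_i$
  for each $i$.
\end{proof}

The following notion lets us build reifications in stages without
transfinite induction.

\begin{dfn}
  \label{dfn:cells}
  A \emph{cell system} for a countable quasi-ordering $\calP$ consists
  of
  \begin{enumerate}
  \item a set of codes, called \emph{cells}, and a relation ``$x$
    \emph{lies in} $C$'' between elements of $\calP$ and cells;
  \item a function assigning an ordinal notation $\dim C$ to each cell
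    $C$;
  \item a function assigning to each cell $C$ and each $x$ lying in
    $C$ a finite list $C/x$ of cells of dimension $<\dim C$, such that
    every $y$ which lies in $C$ and satisfies $x\nleq y$ lies in a
    member of $C/x$.
  \end{enumerate}
  A finite list $L=\langle C_1,\ldots,C_m\rangle$ of cells
  \emph{covers} $x$ if $x$ lies in some $C_i$.  In that case $L[x]$ is
  the result of replacing the first such $C_i$ by the list $C_i/x$.
  Otherwise we put $L[x]=L$.  We write
  \[
    \|L\|=\omega^{\dim C_1}\oplus\cdots\oplus\omega^{\dim C_m}.
  \]
\end{dfn}

\begin{lem}
  \label{lem:cells}
  Suppose $\calP$ has a cell system.
  \begin{enumerate}
  \item Let $x_1,x_2,\ldots$ be a finite or infinite bad sequence
    whose terms are covered by $L$.  Put $L_0=L$ and
    $L_j=L_{j-1}[x_j]$.  Then $\|L_0\|>\|L_1\|>\cdots$.
  \item The product ordering $\calP^r$ has a cell system in which the
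    cells are the $r$-tuples of cells, membership is coordinatewise,
    and $\dim(C_1,\ldots,C_r)=\dim C_1\oplus\cdots\oplus\dim C_r$.
  \item Order the finite subsets of $\calP$ by putting $X\preceq Y$ if
    $(\forall x\in X)\,(\exists y\in Y)\,(x\le y)$.  This
    quasi-ordering has a cell system in which the cells are the lists
    $L$, a set $X$ lies in $L$ if $L$ covers all members of $X$, and
    $\dim L=\|L\|$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Suppose $L$ covers $x$.  In passing from $\|L\|$ to $\|L[x]\|$ we
  replace one power of $\omega$ by finitely many smaller powers, so
  $\|L[x]\|<\|L\|$.  Moreover, $L[x]$ covers every $y$ which is
  covered by $L$ and satisfies $x\nleq y$.

  For 1, it follows by $\Pi^0_1$ induction on $j$ that $L_j$ covers
  $x_i$ for all $i>j$.  Hence the ordinals descend.

  For 2, let $(C_1,\ldots,C_r)/(x_1,\ldots,x_r)$ list the tuples
  obtained by replacing a single $C_s$ by a member of $C_s/x_s$.

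  For 3, let $L/X$ consist of the lists $L[x]$ for $x\in X$.  If $X$
  and $Y$ lie in $L$ and $X\npreceq Y$, then some $x\in X$ satisfies
  $x\nleq y$ for all $y\in Y$.  Thus $Y$ lies in $L[x]$.
\end{proof}

\begin{lem}
  \label{lem:shapecells}
  The $1$-shapes have a primitive recursive cell system which includes
  a cell $C_\infty$ of dimension $0$ consisting of $\NN^2$ alone, a
  cell $C_*$ of dimension $\omega+2$ consisting of the proper shapes,
  and a cell of dimension $\omega$ consisting of the diagrams.
\end{lem}

\begin{proof}
  Besides $C_\infty$ and $C_*$ we use the following cells, where
  $k,l\in\NN_0$.  The cell $C(k,\cdot)$ consists of the proper $P$
  with $k(P)=k$, and $C(\cdot,l)$ consists of those with $l(P)=l$.
  These have dimension $\omega+1$.  Their intersection is a cell
  $C(k,l)$ of dimension $\omega$.  Thus $C(0,0)$ consists of the
  diagrams.

  For $m>\max(k,l)$, consider the shapes in $C(k,l)$ which omit the
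  box $(m,m)$.  The \emph{coordinates} of such a shape are the lengths
  of its rows $k+1,\ldots,m-1$ and of its columns $l+1,\ldots,m-1$.
  They are finite.  Every box of such a shape is in a row or a column
  of index $<m$, so inclusion between these shapes is coordinatewise
  comparison.  For each partial assignment $v$ of values in $\NN_0$ to
  the coordinates, the shapes agreeing with $v$ form a cell
  $C(k,l,m,v)$.  Its dimension is the number of unassigned
  coordinates.

  It remains to define $C/P$.  For $C=C_\infty$ take the empty list.
  Otherwise $P$ is proper.  Let $n$ be the least integer exceeding
  $k(P)$, $l(P)$, and the lengths of all finite rows and columns of
  $P$.  Then every $(a,b)\in P$ satisfies
  \begin{equation}
    \label{eq:box}
    (a\le k(P)\text{ or }b<n)\quad\text{and}\quad
    (b\le l(P)\text{ or }a<n).
  \end{equation}
  Suppose $Q$ lies in $C$ and $P\nsubseteq Q$.
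  \begin{itemize}
  \item If $C=C_*$, then (\ref{eq:box}) gives $k(Q)<n$ or $l(Q)<n$.
    Let $C/P$ list the cells $C(j,\cdot)$ and $C(\cdot,j)$ for $0\le
    j<n$.
  \item If $C=C(k,\cdot)$, then (\ref{eq:box}) gives $l(Q)<n$.  Let
    $C/P$ list the cells $C(k,j)$ for $0\le j<n$.  The case
    $C=C(\cdot,l)$ is symmetric.
  \item If $C=C(k,l)$, then by (\ref{eq:box}) a box of $P\setminus Q$
    has $a<n$ and $b<n$.  So $Q$ omits $(n,n)$.  Let $C/P=\langle
    C(k,l,n,\emptyset)\rangle$.
  \item If $C=C(k,l,m,v)$, then some unassigned coordinate is smaller
    in $Q$ than in $P$.  Let $C/P$ list the cells $C(k,l,m,v')$ where
    $v'$ extends $v$ by giving one more coordinate a value smaller
    than its value in $P$.
  \end{itemize}
  In each case the list is finite, the dimension drops, and $Q$ is
  covered.
\end{proof}

\begin{thm}
  \label{thm:upper}
  $\RCAo$ proves the following for all $r$.
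  \begin{enumerate}
  \item If $\WO(\omega^{\omega\cdot r})$, then $\calD^r$ has no
    infinite bad sequence.
  \item If $\WO(\omega^{\omega^{\theta_r}})$, then there is no
    infinite $\preceq$-bad sequence of finite sets of $r$-shapes.
  \end{enumerate}
\end{thm}

\begin{proof}
  Lemmas \ref{lem:shapecells} and \ref{lem:cells}(2) give a cell
  system for the $r$-shapes.  All $r$-diagrams lie in the cell
  $(C(0,0),\ldots,C(0,0))$, which has dimension $\omega\cdot r$.  So 1
  follows from Lemma \ref{lem:cells}(1).

  For 2, let $L$ list the $2^r$ cells whose entries are $C_*$ or
  $C_\infty$.  It covers all $r$-shapes.  One of its members has
  dimension $(\omega+2)\oplus\cdots\oplus(\omega+2)=\theta_r$, and the
  others have smaller dimension.  Hence
  $\|L\|<\omega^{\theta_r}\cdot2$.  In the cell system of Lemma
  \ref{lem:cells}(3), every finite set of $r$-shapes lies in $L$.
  Apply Lemma \ref{lem:cells}(1) to that system and the one-element
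  list $\langle L\rangle$.  An infinite bad sequence would give an
  infinite descending sequence starting at
  $\omega^{\|L\|}<\omega^{\omega^{\theta_r}\cdot2}$.  By
  (\ref{eq:square}) this contradicts
  $\WO(\omega^{\omega^{\theta_r}})$.
\end{proof}

\section{Well partial ordering of sets of diagrams}
\label{sec:wpo}

We now show that the second bound of Theorem \ref{thm:upper} is sharp,
even for antichains.

Let $\gamma=\omega^{n_1}+\cdots+\omega^{n_m}<\omega^\omega$ with
$n_1\ge\cdots\ge n_m$ and $m\ge0$.  Put $d_i(\gamma)=n_i+1$ for $i\le
m$ and $d_i(\gamma)=0$ for $i>m$.  These are the row lengths of the
diagram used in \cite[Lemma 2.2]{HS}.  Ordinals below $\omega^\omega$
are compared by comparing these sequences lexicographically, so
\begin{equation}
  \label{eq:d}
  \forall i\,(d_i(\gamma)\le d_i(\gamma'))\limp\gamma\le\gamma'.
\end{equation}

Each $\beta<\omega^{\theta_r}$ is uniquely of the form
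\[
  \beta=\omega^{\omega\cdot r}\cdot
  (\omega^{2r-1}k_1+\omega^{2r-2}l_1+\cdots+\omega k_r+l_r)
  +\omega^{\omega\cdot(r-1)}\gamma_1+\cdots+\omega^\omega\gamma_{r-1}+\gamma_r
\]
with $k_s,l_s\in\NN_0$ and $\gamma_s<\omega^\omega$.  The ordering of
these ordinals is the lexicographic ordering of the tuples
$(k_1,l_1,\ldots,k_r,l_r,\gamma_1,\ldots,\gamma_r)$.  For $t\in\NN$
put $\lambda_t=\omega^{\omega\cdot r+(2r-1)}\cdot t$.  Then
$\beta<\lambda_t$ if and only if $k_1<t$, and the $\lambda_t$ are
cofinal in $\omega^{\theta_r}$.

\begin{dfn}
  \label{dfn:code}
  Fix $t\in\NN$.
  \begin{enumerate}
  \item For $\beta<\lambda_t$ as above, put
    $w(\beta)=l_1+1+d_1(\gamma_1)$.  Put $t_1=t$, and $t_s=k_s$ for
    $s>1$.  For $u\ge w(\beta)$, let $Q(\beta,u)$ be the $r$-shape in
    which row $a$ of component $s$ has length
    \[
      \begin{cases}
        \infty&\text{if }a\le k_s,\\
        u&\text{if }k_s<a\le t_s,\\
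        l_s+1+d_{a-t_s}(\gamma_s)&\text{if }a>t_s.
      \end{cases}
    \]
    The middle case occurs only for $s=1$, and the condition $u\ge
    w(\beta)$ makes the lengths nonincreasing.
  \item For $j\in\NN$, let $Z_j$ be the $r$-shape whose first
    component has $t$ infinite rows followed by one row of length $j$,
    and which has no other boxes.
  \item Let $\alpha=\omega^{\beta_1}+\cdots+\omega^{\beta_m}$ with
    $\lambda_t>\beta_1\ge\cdots\ge\beta_m$ and $m\ge0$.  Put
    $u_i=w(\beta_1)+\cdots+w(\beta_i)$ and
    \[
      X(\alpha,j)=\{Q(\beta_1,u_1),\ldots,Q(\beta_m,u_m),Z_j\}.
    \]
  \end{enumerate}
\end{dfn}

Every member of $X(\alpha,j)$ is an infinite shape.

\begin{lem}
  \label{lem:Q}
  If $Q(\beta,u)\subseteq Q(\beta',u')$, then $\beta\le\beta'$ and
  $u\le u'$.
\end{lem}

\begin{proof}
  Row $t$ of the first component has length $u$ in one shape and $u'$
  in the other, so $u\le u'$.  Component $s$ of $Q(\beta,u)$ has
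  exactly $k_s$ infinite rows and $l_s+1$ infinite columns.  Hence
  $k_s\le k'_s$ and $l_s\le l'_s$ for all $s$.  If one of these
  inequalities is strict, then $\beta<\beta'$.  Otherwise $t_s=t'_s$
  for all $s$, and comparison of the rows of index $>t_s$ gives
  $d_i(\gamma_s)\le d_i(\gamma'_s)$ for all $i$.  By (\ref{eq:d}) we
  get $\gamma_s\le\gamma'_s$ for all $s$, and so $\beta\le\beta'$.
\end{proof}

\begin{lem}
  \label{lem:X}
  Let $\alpha,\alpha'<\omega^{\lambda_t}$.  If $X(\alpha,j)\preceq
  X(\alpha',j')$, then $\alpha\le\alpha'$ and $j\le j'$.
\end{lem}

\begin{proof}
  Look at first components.  Row $t$ is infinite in each $Z$ and
  finite in each $Q$.  Column $1$ is infinite in each $Q$ and finite
  in each $Z$.  So no $Z$ is included in a $Q$, and no $Q$ in a $Z$.
  It follows that $Z_j\subseteq Z_{j'}$, whence $j\le j'$, and that
  each $Q(\beta_i,u_i)$ is included in some $Q(\beta'_h,u'_h)$.

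  Suppose $\alpha>\alpha'$.  Then there is $i\le m$ such that
  $\beta'_h=\beta_h$ for all $h<i$, while $\beta'_h<\beta_i$ for all
  remaining exponents $\beta'_h$ of $\alpha'$, if there are any.  For
  $h<i$ we have $u'_h=u_h<u_i$.  So by Lemma \ref{lem:Q} there is no
  $h$ with $Q(\beta_i,u_i)\subseteq Q(\beta'_h,u'_h)$, a
  contradiction.
\end{proof}

\begin{thm}
  \label{thm:comb}
  $\RCAo$ proves that for all $r$ the following are equivalent.
  \begin{enumerate}
  \item $\WO(\omega^{\omega^{\theta_r}})$.
  \item For every sequence $\langle\calU_i\rangle_{i\in\NN}$ of
    upwardly closed subsets of $\calD^r$ there are $i<j$ with
    $\calU_i\supseteq\calU_j$.
  \item There is no infinite sequence of pairwise
    $\preceq$-incomparable finite sets of infinite $r$-shapes.
  \end{enumerate}
\end{thm}

\begin{proof}
  For $1\limp2$, suppose $\calU_j\nsubseteq\calU_i$ whenever $i<j$.
  Let $D_{ij}$ be the element of $\calU_j\setminus\calU_i$ with least
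  code.  By Lemma \ref{lem:shapes}(2) there is a sequence $\langle
  X_j\rangle_{j\in\NN}$ with
  \[
    \dn X_j=\calD^r\setminus\ucl(\{D_{ij}\mid i<j\}).
  \]
  Since $\calU_j$ is upwardly closed, $\dn
  X_j\supseteq\calD^r\setminus\calU_j$.  So for $i<j$ we have
  $D_{ij}\in\dn X_i\setminus\dn X_j$, and therefore $X_i\npreceq X_j$.
  By Theorem \ref{thm:upper}(2), statement 1 fails.

  For $2\limp3$, given $\langle X_i\rangle_{i\in\NN}$, apply 2 to
  $\calU_i=\calD^r\setminus\dn X_i$ and use Lemma \ref{lem:shapes}(1).

  For $3\limp1$, let
  $\omega^{\omega^{\theta_r}}>\alpha_1>\alpha_2>\cdots$ be an infinite
  descending sequence.  Choose $t$ with $\alpha_1<\omega^{\lambda_t}$.
  By Lemma \ref{lem:X} the sets $X(\alpha_j,j)$ are pairwise
  incomparable, so 3 fails.
\end{proof}

\section{Two-sided ideals in $K[S]$ and $K[G\wr S]$}
\label{sec:KS}

Let $G$ be a finite group.  Let $K$ be a countable field of
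characteristic $0$ which \emph{splits} $G$, meaning that $K[G]$ is a
product of matrix algebras over $K$.  The number $r$ of factors is the
number of conjugacy classes of $G$.  Put
\[
  A_n=K[G^n\rtimes S_n],\qquad A=\bigcup_{n\ge0}A_n=K[G\wr S].
\]
If $G$ is trivial, then $r=1$, the splitting condition is automatic,
and $A=K[S]$.  We need the following classical facts.

\begin{lem}
  \label{lem:rep}
  $\RCAo$ proves that there is a function $e:\calD^r\to A$ with these
  properties.
  \begin{enumerate}
  \item The elements $e(D)$ with $|D|=n$ are the primitive central
    idempotents of $A_n$, and $A_n$ is the direct product of the
    matrix algebras $A_ne(D)$.
  \item If $|E|\le|D|$, then $e(E)e(D)\ne0$ if and only if $E\subseteq
    D$.
  \end{enumerate}
\end{lem}

\begin{proof}
  For trivial $G$ this is \cite[Lemma 4.2]{HS}, with $e(\emptyset)=1$.
  In general, let $W_1,\ldots,W_r$ be the irreducible $K[G]$-modules,
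  and let $D$ have components $D_s$ of sizes $n_s$.  Tensor
  $W_s^{\otimes n_s}$ with the Specht module of $D_s$, take the outer
  tensor product over $s$, and induce from $\prod_s(G^{n_s}\rtimes
  S_{n_s})$.  The resulting modules $V(D)$ with $|D|=n$ are absolutely
  irreducible and list the irreducible $A_n$-modules without
  repetition \cite[Chapter 4]{JK}.  This gives 1.

  The branching rule \cite{pushkarev} says that the restriction of
  $V(D)$ to $A_{n-1}$ is the sum of the modules $V(E)$ for which $E$
  is $D$ with one box removed.  The multiplicity is $\dim W_s$ if that
  box is in component $s$.  Iterating this rule gives 2.

  The modules are given by explicit matrices, and the standard proofs
  use only finite combinatorics and finite-dimensional linear algebra
  over $K$.  They are formalized in $\RCAo$ just as for $S_n$.
\end{proof}

The next lemma is the part of the dictionary of \cite{FL,HS} that we
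need, stated for $r$-diagrams.  For an ideal $I$ of $A$, put
$\calU(I)=\{D\mid e(D)\in I\}$.

\begin{lem}
  \label{lem:dict}
  $\RCAo$ proves the following.
  \begin{enumerate}
  \item Each $\calU(I)$ is upwardly closed, and $I\subseteq J$ if and
    only if $\calU(I)\subseteq\calU(J)$.
  \item For each finite set $X$ of infinite $r$-shapes there is a
    finitely generated ideal $I(X)$, uniformly $\Delta^0_1$ in $X$,
    with $\calU(I(X))=\calD^r\setminus\dn X$.  Hence $I(X)\supseteq
    I(Y)$ if and only if $X\preceq Y$.
  \end{enumerate}
\end{lem}

\begin{proof}
  For $f\in A_n$ let $\supp_n(f)=\{D\mid|D|=n,\ fe(D)\ne0\}$.  By
  Lemma \ref{lem:rep}(1), $f$ generates the same ideal of $A_n$ as
  $\{e(D)\mid D\in\supp_n(f)\}$.  So $f\in I$ if and only if
  $\supp_n(f)\subseteq\calU(I)$.  If $E\subseteq D$ and $|D|=n$, then
  $D\in\supp_n(e(E))$ by Lemma \ref{lem:rep}(2).  This proves 1.

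  For 2, let $f\in A_n$ and $|D'|=n+1$.  Since $e(D')$ is central in
  $A_{n+1}$, it annihilates $f$ if and only if it annihilates $e(D)$
  for all $D\in\supp_n(f)$.  So $D'\in\supp_{n+1}(f)$ if and only if
  $D'$ includes a member of $\supp_n(f)$.  The set $\dn X$ is
  downwardly closed.  Because the shapes in $X$ are infinite, each
  member of $\dn X$ can be enlarged by one box within $\dn X$.
  Therefore the condition
  \[
    \supp_n(f)\cap\dn X=\emptyset
  \]
  does not depend on the choice of $n$ with $f\in A_n$.  Let $I(X)$ be
  the set of $f$ which satisfy it.  This set meets each $A_n$ in an
  ideal, so it is an ideal.  Since $\supp_{|D|}(e(D))=\{D\}$, we have
  $\calU(I(X))=\calD^r\setminus\dn X$.

  By Lemma \ref{lem:shapes}(3), $\calU(I(X))=\ucl(\calS)$ for some
  finite $\calS$.  By the first paragraph, the elements $e(E)$ with
  $E\in\calS$ generate $I(X)$.  The last assertion follows from 1 and
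  Lemma \ref{lem:shapes}(1).
\end{proof}

We first extend the chain condition theorem of \cite{HS} to wreath
products.

\begin{thm}
  \label{thm:acc}
  $\RCAo$ proves that for all $G,K,r$ as above the following are
  equivalent.
  \begin{enumerate}
  \item $\WO(\omega^{\omega\cdot r})$.
  \item $K[G\wr S]$ has no infinite ascending sequence of ideals.
  \item $K[G\wr S]$ has no infinite ascending sequence of finitely
    generated ideals.
  \end{enumerate}
\end{thm}

\begin{proof}
  Given $I_1\subsetneq I_2\subsetneq\cdots$, choose
  $D_j\in\calU(I_{j+1})\setminus\calU(I_j)$.  By Lemma
  \ref{lem:dict}(1) this is possible, and the $D_j$ form a bad
  sequence.  So $1\limp2$ by Theorem \ref{thm:upper}(1).  The
  implication $2\limp3$ is immediate.

  Suppose 1 fails, and take an infinite descending sequence below
  $\omega^{\omega\cdot r}$.  Write its $j$th term as
  $\omega^{\omega\cdot(r-1)}\gamma_{j1}+\cdots+\gamma_{jr}$ with
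  $\gamma_{js}<\omega^\omega$.  Let $E_j$ be the $r$-diagram in which
  row $a$ of component $s$ has length $d_a(\gamma_{js})$.  By
  (\ref{eq:d}) the $E_j$ form a bad sequence.  Compute $X_j$ with $\dn
  X_j=\calD^r\setminus\ucl(\{E_1,\ldots,E_j\})$.  Then $\dn
  X_{j+1}\subseteq\dn X_j$, and $E_{j+1}$ shows that the inclusion is
  strict.  So $X_{j+1}\preceq X_j$ and $X_j\npreceq X_{j+1}$.

  For an $r$-shape $P$, form $P^+$ by moving the first component down
  one row and inserting an infinite first row.  Then $P^+$ is
  infinite, and $P\subseteq Q$ if and only if $P^+\subseteq Q^+$.  By
  Lemma \ref{lem:dict}(2), the ideals $I(\{P^+\mid P\in X_j\})$ are
  finitely generated and strictly ascending.  So 3 fails.
\end{proof}

The following is our main theorem.

\begin{thm}
  \label{thm:main}
  $\RCAo$ proves that for all $G,K,r$ as above the following are
  equivalent.
  \begin{enumerate}
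  \item $\WO(\omega^{\omega^{\omega\cdot r+2r}})$.
  \item For every sequence $\langle I_i\rangle_{i\in\NN}$ of ideals of
    $K[G\wr S]$ there are $i<j$ with $I_i\supseteq I_j$.
  \item $K[G\wr S]$ has no infinite sequence of pairwise incomparable
    ideals.
  \item $K[G\wr S]$ has no infinite sequence of pairwise incomparable,
    finitely generated ideals.
  \end{enumerate}
  In particular, for $K[S]$ each of 2, 3 and 4 is equivalent to
  $\WO(\omega^{\omega^{\omega+2}})$.
\end{thm}

\begin{proof}
  For $1\limp2$, apply Theorem \ref{thm:comb} to the sequence
  $\langle\calU(I_i)\rangle_{i\in\NN}$ and use Lemma
  \ref{lem:dict}(1).  The implications $2\limp3\limp4$ are immediate.
  If 1 fails, Theorem \ref{thm:comb} gives a sequence of pairwise
  incomparable finite sets $X_j$ of infinite $r$-shapes.  By Lemma
  \ref{lem:dict}(2) the ideals $I(X_j)$ form a counterexample to 4.
\end{proof}

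\begin{cor}
  \label{cor:all}
  Over $\RCAo$, the ascending chain condition for all the algebras
  $K[G\wr S]$ is equivalent to $\WO(\omega^{\omega^2})$.  The
  antichain condition for all of them is equivalent to
  $\WO(\omega^{\omega^{\omega^2}})$.
\end{cor}

\begin{proof}
  The field $\QQ$ splits $(\mathbb{Z}/2\mathbb{Z})^m$, for which
  $r=2^m$.  The ordinals $\omega\cdot r$ and $\theta_r$ for these $r$
  are cofinal in $\omega^2$.  Now apply Theorems \ref{thm:acc} and
  \ref{thm:main}.
\end{proof}

For any one standard group $G$, the ascending chain condition is
equivalent to $\WO(\omega^\omega)$, by Theorem \ref{thm:acc} and
finitely many uses of (\ref{eq:square}).  In contrast, the antichain
conditions form a proper hierarchy.

\begin{cor}
  \label{cor:strict}
  The following hold over $\RCAo$.
  \begin{enumerate}
  \item The antichain condition for $\QQ[S]$ is strictly stronger than
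    $\WO(\omega^{\omega^\omega})$, and so strictly stronger than the
    Robson Basis Theorem.
  \item For standard finite groups $G$, with $K$ the field of
    algebraic numbers, the strength of the antichain condition for
    $K[G\wr S]$ increases strictly with $r$.
  \item The ascending chain condition for all the algebras $K[G\wr S]$
    is strictly stronger than the Formanek/Lawrence Theorem.
  \end{enumerate}
\end{cor}

\begin{proof}
  Carlucci, Mainardi and Rathjen \cite{CMR} proved that if
  $\omega\cdot\sigma=\sigma$, then the proof-theoretic ordinal of
  $\RCAo+\WO(\sigma)$ is $\sigma^\omega$.  Taking
  $\sigma=\omega^{\omega^\eta}$, we see that
  $\WO(\omega^{\omega^\eta})$ does not imply
  $\WO(\omega^{\omega^{\eta+1}})$.  Use this with $\eta=\omega$,
  $\eta=\theta_r$ and $\eta=1$ respectively.
\end{proof}

Our proofs also determine two classical invariants.  The \emph{maximal
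  order type} of a well partial ordering is the rank of its tree of
finite bad sequences.  The \emph{width} is the rank of the subtree of
sequences of pairwise incomparable elements (see \cite{abriola}).  The
next statement is a theorem of ordinary mathematics.

\begin{cor}
  \label{cor:type}
  Under reverse inclusion, the nonzero ideals of $K[S]$ have maximal
  order type and width both equal to $\omega^{\omega^{\omega+2}}$.
\end{cor}

\begin{proof}
  If $I\ne0$, then $\calU(I)$ is nonempty, and it has finitely many
  minimal elements by Theorem \ref{thm:upper}(1).  The proof of Lemma
  \ref{lem:shapes}(2) therefore writes its complement as $\dn X_I$,
  where $X_I$ is a finite set of proper shapes.  We have $I\supseteq
  J$ if and only if $X_I\preceq X_J$.  Each $X_I$ lies in the cell
  $\langle C_*\rangle$ of dimension $\omega^{\omega+2}$.  By Lemma
  \ref{lem:cells}(1), the maximal order type is at most
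  $\omega^{\omega^{\omega+2}}$.

  Conversely, fix $t$.  The shapes in $X(\alpha,j)$ are proper, so
  $I(X(\alpha,j))\ne0$.  By Lemma \ref{lem:X}, the map
  \[
    \langle\alpha_1,\ldots,\alpha_n\rangle\mapsto
    \langle I(X(\alpha_1,1)),\ldots,I(X(\alpha_n,n))\rangle
  \]
  sends descending sequences below $\omega^{\lambda_t}$ to antichains
  and preserves proper extension.  So the width is at least
  $\sup_t\omega^{\lambda_t}=\omega^{\omega^{\omega+2}}$.  The width
  never exceeds the maximal order type.
\end{proof}

\section{A commutative ring}
\label{sec:nagata}

In this section $K$ is a countable field of any characteristic.  The
following ring is due to Nagata \cite[Appendix, Example 1]{nagata},
who proved that it is Noetherian.

\begin{dfn}
  Let $T=K[x_{n,i}\mid n\in\NN,\ 1\le i\le n]$.  Call
  $x_{n,1},\ldots,x_{n,n}$ the \emph{$n$th block} of variables, and
  let $\mathfrak{p}_n$ be the prime ideal which it generates.  Put
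  $W=T\setminus\bigcup_n\mathfrak{p}_n$ and $R=W^{-1}T$.
\end{dfn}

A nonzero polynomial can belong to $\mathfrak{p}_n$ only if it
involves the $n$th block.  Thus $W$ is $\Delta^0_1$, and $R$ exists in
$\RCAo$.  For $K=\QQ$ it is a computable integral domain.

\begin{thm}
  \label{thm:nagata}
  Over $\RCAo$ the following are equivalent.
  \begin{enumerate}
  \item $\WO(\omega^\omega)$.
  \item $R$ has no infinite ascending sequence of ideals.
  \end{enumerate}
\end{thm}

\begin{proof}
  Assume 1.  We use the Hilbert Basis Theorem in the form given by
  \cite[Theorem 2.7]{hbt}: in any infinite sequence of polynomials in
  finitely many variables over a countable field, some initial segment
  generates all the terms.

  Suppose $I_1\subsetneq I_2\subsetneq\cdots$ are ideals of $R$.
  Taking numerators, choose $f_j\in T\cap(I_{j+1}\setminus I_j)$.
  Then $f_1$ is nonconstant, since $f_1\ne0$ and $I_2\ne R$.  Choose
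  $m$ such that $f_1$ involves only the first $m$ blocks.  Let $T'$ be
  the polynomial ring over $K$ in the remaining blocks, and let $F$ be
  its field of fractions.

  We claim that $f_1+g\in W$ for every nonconstant $g\in T'$.  Setting
  one block equal to $0$ leaves at least one of $f_1,g$ unchanged, and
  hence nonconstant.  As the two summands involve disjoint sets of
  variables, their sum remains nonzero.  This proves the claim.

  Regard the $f_j$ as polynomials over $F$ in the first $m$ blocks.
  For some $j\ge2$, the polynomial $f_j$ is a linear combination of
  $f_1,\ldots,f_{j-1}$ in this polynomial ring.  Clearing
  denominators, we find a nonzero $g\in T'$ with $gf_j\in I_j$.  After
  multiplying by a variable we may assume that $g$ is nonconstant.
  Since $f_1\in I_j$, we have $(f_1+g)f_j\in I_j$.  But $f_1+g$ is a
  unit of $R$, so $f_j\in I_j$.  This contradiction proves 2.

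  Now suppose 1 fails.  Then for some $n$ there is an infinite
  descending sequence below $\omega^n$.  If its $j$th term is
  $\omega^{n-1}a_1+\cdots+a_n$, put $\mu_j=x_{n,1}^{a_1}\cdots
  x_{n,n}^{a_n}$.  Then $\mu_i\nmid\mu_j$ for $i<j$.  So the monomial
  ideals $M_j=(\mu_1,\ldots,\mu_j)$ of $T$ are strictly ascending, and
  they are uniformly $\Delta^0_1$.

  We claim that if $g\in W$ and $f\notin M_j$, then $gf\notin M_j$.
  View $f$ and $g$ as polynomials in the $n$th block, with
  coefficients in the domain generated over $K$ by the other
  variables.  The constant coefficient $g_0$ of $g$ is nonzero,
  because $g\notin\mathfrak{p}_n$.  Among the monomials outside $M_j$
  which occur in $f$, let $\mu$ have least degree, and let $c$ be its
  coefficient.  The proper divisors of $\mu$ are also outside $M_j$,
  so they do not occur in $f$.  Hence the coefficient of $\mu$ in $gf$
  is $g_0c\ne0$.  This proves the claim.

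  By the claim, whether $f\in M_j$ depends only on the fraction
  $f/g\in R$.  So the ideals $\{f/g\mid f\in M_j,\ g\in W\}$ of $R$
  are uniformly $\Delta^0_1$ and strictly ascending.  Thus 2 fails.
\end{proof}

It follows, as in \cite[Proposition 2.6]{hbt}, that the ascending
chain condition for $R$ is not finitistically reducible.  This
provides the commutative example requested in \cite[\S1]{HS}.

\section{Weakening the base theory}
\label{sec:rcaos}

The theory $\RCAos$ has exponentiation and $\Sigma^0_0$ induction in
place of $\Sigma^0_1$ induction.  Hatzikiriakou and Simpson extended
their reversal to this base theory, and ours extends as well.  We
adopt their convention \cite[Definition 5.1]{HS} that an infinite
sequence may be indexed by any infinite subset of $\NN$.  Over $\RCAo$
this makes no difference.

\begin{thm}
  Over $\RCAos$ the following are equivalent.
  \begin{enumerate}
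  \item $\RCAo+\WO(\omega^{\omega^{\omega+2}})$.
  \item $\QQ[S]$ has no infinite sequence of pairwise incomparable
    ideals.
  \end{enumerate}
\end{thm}

\begin{proof}
  By Theorem \ref{thm:main} it is enough to show that 2 implies
  $\Sigma^0_1$ induction.  If $\Sigma^0_1$ induction fails, then
  \cite[Lemma 5.2]{HS} gives an infinite set $M\subseteq\NN$ and a
  strictly decreasing function $h:M\to\NN$.  For $i\in M$ let $X_i$
  consist of two shapes.  One has just two rows, of lengths $\infty$
  and $h(i)$.  The other has just two columns, of lengths $\infty$ and
  $i$.

  By \cite[Lemma 5.3]{HS}, Lemma \ref{lem:rep} for $\QQ[S]$ holds in
  $\RCAos$.  The construction of $I(X)$ uses only that lemma and
  elementary recursive operations.  So the sequence $\langle
  I(X_i)\rangle_{i\in M}$ exists, and $e(D)\in I(X_i)$ if and only if
  $D\notin\dn X_i$.

  Let $i<j$ be in $M$.  The diagram with two rows, of lengths $h(i)+2$
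  and $h(i)$, belongs to $\dn X_i\setminus\dn X_j$.  The diagram with
  two columns, of lengths $j+2$ and $j$, belongs to $\dn
  X_j\setminus\dn X_i$.  So $I(X_i)$ and $I(X_j)$ are incomparable,
  and 2 fails.
\end{proof}

\section{A question for future research}
\label{sec:future}

Gulliksen \cite{gulliksen} extended Nagata's construction to obtain
commutative Noetherian rings of arbitrarily large Krull ordinal.
Theorem \ref{thm:nagata} suggests asking for an effective version.
Given an ordinal notation $\alpha$, is there a computable commutative
ring of this kind whose ascending chain condition is equivalent over
$\RCAo$ to $\WO(\omega^\alpha)$?  Theorem \ref{thm:nagata} is the case
$\alpha=\omega$.

\end{document}
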